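\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Stratified bundles]{An elementary proof of Gieseker's conjecture on stratified bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
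We give a short proof of the theorem of Esnault and Mehta that every stratified bundle on a simply connected smooth projective variety in characteristic $p>0$ is trivial. It uses no stability, no moduli spaces and no $\ell$-adic cohomology. The required case of Hrushovski's theorem is proved directly, by computing a trace with the Cartier operator.
\end{abstract}
\maketitle

\section{Introduction}

On a smooth complex projective variety, a flat bundle is determined by its monodromy representation. The topological fundamental group is finitely generated, and finitely generated linear groups are residually finite. So if the variety has no nontrivial connected finite \'etale covering, all its flat bundles are trivial. This is due to Malcev \cite{Mal} and Grothendieck \cite{Gr}.

Over a perfect field $k$ of characteristic $p>0$, the role of flat bundles is played by $\sO$-coherent $\mathcal D$-modules, or equivalently \cite[Theorem~1.3]{G} by stratified bundles. We write $F$ for the absolute Frobenius. A \emph{stratified bundle} on a smooth $k$-variety $X$ is a sequence $E=(E_n)_{n\ge0}$ of vector bundles together with isomorphisms $F^*E_{n+1}\simeq E_n$. It is \emph{trivial} if it is isomorphic to the constant sequence $(\sO_X^r)$ with its canonical isomorphisms. Our aim is a simpler proof of the following statement, conjectured by Gieseker \cite[p.~8]{G} and proved by Esnault and Mehta \cite[Theorem~1.1]{EM}.

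\begin{thm}\label{main}
Let $k$ be a perfect field of characteristic $p>0$, and $X$ a smooth connected projective $k$-variety with a geometric point $\bar x$ such that $\pi_1^{\et}(X\otimes_k\bar k,\bar x)=\{1\}$. Then every stratified bundle on $X$ is trivial.
\end{thm}

The proof in \cite{EM} reduces the problem to stable bundles and then uses two deep results. One is Langer's boundedness theorem, with the resulting moduli spaces of sheaves \cite{L1,L2}. The other is Hrushovski's theorem that a dominant correspondence meets the graph of a high power of Frobenius \cite[Corollary~1.2]{H}. Sun \cite{Sun} streamlined the argument by means of representation spaces, and Langer and Zhang \cite{LZ} extended it to normal proper varieties. Both still rely on semistability and on Hrushovski's theorem. The geometric proofs of the latter, by Varshavsky and Shuddhodan \cite{V,Sh,SV}, use $\ell$-adic cohomology and Deligne's theory of weights. For endomorphisms of affine space there is an elementary proof, by Borisov and Sapir \cite{BS}.

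We assume neither of the two results. Moduli spaces will not be needed, and we prove from scratch the following form of Hrushovski's theorem.

\begin{thm}\label{frob}
Let $\alpha,\beta:A\to B$ be injective homomorphisms of finitely generated $\F_q$-algebras which are domains. Assume that $\F_q$ is algebraically closed in the fraction field of $A$. Then for all sufficiently large $n$ there is a ring homomorphism $z:B\to\bar\F_p$ such that
\[
z(\alpha(x))=z(\beta(x))^{q^n}\qquad\text{for all }x\in A.
\]
\end{thm}

The guiding idea is the pigeonhole principle. If the $E_n$ fell into finitely many isomorphism classes, they would be periodic under $F^*$. Periodic bundles become trivial on a finite \'etale covering \cite{LS}, so we would be done. Brenner and Kaid \cite{BK} argue in this way over a finite field. In general we follow the strategy of \cite{EM}: we look for a nontrivial periodic bundle on a specialization of $X$ to $\bar\F_p$. This takes three steps.

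First, the Cartier operator makes $E_n\otimes\omega_X$ a quotient of $F^n_*(E_0\otimes\omega_X)$. It follows that all the $E_n$ are images of matrices of one fixed size, with entries of one fixed degree. Such matrices form a scheme of finite type, on which the relation $G\simeq F^*G'$ defines a correspondence. We remove the trivial bundles from this scheme.

Second, we prove Theorem~\ref{frob}. To a suitable rational function $g$ we attach an operator on a finite-dimensional space of differential forms. One may think of its trace as the sum of the values of $g$ at the solutions $z$, but we never need such a formula. We use only three facts: $g$ can be chosen so that the trace is $1$; the trace does not change when $g$ is replaced by $g^q$; and if there is no solution, then the operator attached to a high power of $g$ is a sum of commutators.

Third, we deduce a pigeonhole principle for correspondences of finite type over $\F_p$: if there are arbitrarily long paths, then there is a closed path over $\bar\F_p$. This gives the periodic bundle. Line bundles and extensions need no separate treatment.

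The three steps occupy Sections~\ref{s2}, \ref{s3} and~\ref{s4}, and Section~\ref{s5} contains a few remarks. Besides basic algebraic geometry, we use the Cartier operator, Mumford's regularity lemma, the representability of $\Hom$, the Lang isogeny, and Grothendieck's specialization theorem. Each is recalled where it is needed.

\medskip\noindent
\emph{Attributions:} The use of regularity in Lemma~\ref{gg} is familiar from work on Fujita's conjecture, see \cite{Ke}. Traces of Cartier operators on finite-dimensional subspaces are taken from Anderson's approach \cite{An} to trace formulas modulo $p$; see also Fulton \cite{Fu}. The preliminary reductions in Section~\ref{s3} are standard \cite{V,Sh}. The passage from long paths to periodic ones through nonclosed points, followed by an application of Hrushovski's theorem, is due to Ovchinnikov, Pogudin and Scanlon \cite{OPS}; Proposition~\ref{cycle} is a noneffective version of it. The Galois conjugation at the end of its proof is as in \cite{Fa,BS,EM}. To our knowledge, what is new is the proof of Theorem~\ref{frob}, and the deduction of Theorem~\ref{main} from it without stability.

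\section{Reduction to a correspondence of finite type}\label{s2}

In this section $k$ is algebraically closed, $X$ is a smooth connected projective $k$-variety with a very ample line bundle $\sO_X(1)$, and $E=(E_n)$ is a stratified bundle of rank $r>0$.

\begin{lem}\label{gg}
There is an $m\ge0$ such that $E_n(m)$ is globally generated for all $n$.
\end{lem}

\begin{proof}
The Cartier operator is an $\sO_X$-linear surjection $F_*\omega_X\to\omega_X$ \cite[\S1.3]{BrK}. Iterate it $n$ times and tensor with $E_n$. By the projection formula we obtain a surjection
\[
G_n:=F^n_*(E_0\otimes\omega_X)\longrightarrow E_n\otimes\omega_X .
\]
Choose $m_0\ge0$ with $H^i(X,E_0\otimes\omega_X(j))=0$ for all $i>0$ and $j\ge m_0$, and put $m_1=m_0+\dim X$. For $0<i\le\dim X$ we have
\[
H^i\big(X,G_n(m_1-i)\big)=H^i\big(X,E_0\otimes\omega_X(p^n(m_1-i))\big)=0 .
\]
By Mumford's regularity lemma \cite[Lecture~14]{Mu}, these vanishings imply that $G_n(m_1)$ is globally generated. Hence so is $E_n\otimes\omega_X(m_1)$. Take $m=m_1+m_2$, where $m_2\ge0$ is such that $\omega_X^{-1}(m_2)$ is globally generated.
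\end{proof}

By a \emph{model} of $X$ we mean a smooth projective morphism $X_S\to S=\Spec R$ with geometrically connected fibres, where $R\subset k$ is a finitely generated $\F_p$-algebra and $X_S\otimes_Rk=X$. We denote by $s_0\in S(k)$ the point given by the inclusion. For an $S$-scheme $T$ we put $X_T=X_S\times_ST$. If $\sE$ is a bundle on $X_T$ and $y$ is a geometric point of $T$ above the geometric point $s$ of $S$, then $\sE_y$ denotes the induced bundle on $X_s$.

\begin{prop}\label{family}
There are a model $X_S\to S$, an $S$-scheme $T$ of finite type, a vector bundle $\sE$ of rank $r$ on $X_T$, and points $y_n\in T(k)$ above $s_0$, such that $\sE_{y_n}\simeq E_n$ for all $n$.
\end{prop}

\begin{proof}
Choose $m$ which satisfies Lemma~\ref{gg} both for $E$ and for its dual $(E_n^\vee)$. A globally generated bundle of rank $r$ is generated by $N=r+\dim X$ general sections, since the $N$-tuples of sections which fail to generate it at a given point have codimension $\dim X+1$. Thus we have maps
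\[
\sO_X(-m)^N\twoheadrightarrow E_n\hookrightarrow\sO_X(m)^N,
\]
the second being dual to a surjection. In other words, $E_n$ is the image of an $N\times N$ matrix $\varphi_n$, with entries in $H^0(X,\sO_X(2m))$, which has rank $r$ at every point.

Choose a model to which $\sO_X(1)$ and a basis of $H^0(X,\sO_X(2m))$ extend. Taking as entries linear combinations of these sections with indeterminate coefficients, we get an affine space $\A$ over $S$ and a matrix $\varphi:\sO(-m)^N\to\sO(m)^N$ on $X_\A$. Let $T\subset\A$ be the set of points above which $\varphi$ has rank exactly $r$ everywhere. The locus in $X_\A$ where the rank is $>r$ is open, the locus where it is $<r$ is closed, and the map $X_\A\to\A$ is both open and closed. So $T$ is locally closed, and we give it the reduced structure.

Then $X_T$ is reduced, so the cokernel of $\varphi$ on $X_T$, having constant fibre dimension, is locally free. Hence the image $\sE$ of $\varphi$ is a subbundle whose formation commutes with base change. The matrices $\varphi_n$ define the points $y_n$.
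\end{proof}

\begin{defn}
Let $a,b:\Gamma\to Y$ be morphisms of schemes of finite type over $\F_p$. For $m\ge1$, the scheme of \emph{paths of length $m$} is the fibre product
\[
P_m=\{(\gamma_1,\dots,\gamma_m)\in\Gamma^m : b(\gamma_i)=a(\gamma_{i+1})\text{ for }1\le i<m\}.
\]
Its \emph{vertex} maps $v_0,\dots,v_m:P_m\to Y$ are $v_0=a(\gamma_1)$ and $v_i=b(\gamma_i)$ for $i\ge1$. A \emph{closed path} is a point $\gamma\in P_m(\bar\F_p)$, for some $m\ge1$, such that $v_0(\gamma)=v_m(\gamma)$ in $Y(\bar\F_p)$.
\end{defn}

\begin{cor}\label{reduction}
Assume that some $E_n$ is a nontrivial vector bundle. Then there are a model $X_S\to S$ and morphisms $a,b:\Gamma\to Y$ of schemes of finite type over $\F_p$ such that
\begin{itemize}
\item[i)] $P_m$ is nonempty for all $m$;
\item[ii)] a closed path of length $m$ yields a point $s\in S(\bar\F_p)$ and a nontrivial vector bundle $G$ of rank $r$ on $X_s$ with $(F^m)^*G\simeq G$.
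\end{itemize}
\end{cor}

\begin{proof}
Take $X_S$, $T$ and $\sE$ from Proposition~\ref{family}. If $Z$ is an $S$-scheme of finite type and $\sG,\sG'$ are vector bundles on $X_Z$, then the functor $Z'\mapsto\Hom_{X_{Z'}}(\sG_{Z'},\sG'_{Z'})$ is represented by a scheme which is affine and of finite type over $Z$ \cite[Theorem~5.8]{Ni}. The same holds for the functor $\Isom(\sG,\sG')$, which is the closed subscheme of mutually inverse pairs in a product of two such schemes.

By Chevalley's theorem, the complement in $T$ of the image of $\Isom(\sO^r,\sE)$ is a finite disjoint union of locally closed subsets. Let $Y$ be the disjoint union of the corresponding reduced schemes. Its geometric points are the geometric points $y$ of $T$ for which $\sE_y$ is nontrivial. Pull $\sE$ back to $X_Y$ and define
\[
(a,b):\ \Gamma=\Isom\big(\mathrm{pr}_1^*\sE,\ \mathrm{pr}_2^*F^*\sE\big)\longrightarrow Y\times_SY .
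\]
The absolute Frobenius commutes with all morphisms, so $(F^*\sE)_y=F^*(\sE_y)$. Thus a geometric point of $\Gamma$ consists of two geometric points $y,y'$ of $Y$ above the same geometric point $s$ of $S$, and an isomorphism $\sE_y\simeq F^*\sE_{y'}$ on $X_s$. This gives ii).

If $E_n$ is nontrivial, then so is $E_{n+1}$. Hence, for $n$ large, $y_n,y_{n+1},\dots,y_{n+m}$ lie in $Y(k)$ and are the vertices of a point of $P_m(k)$. This gives i).
\end{proof}

\section{Intersection with the graph of Frobenius}\label{s3}

In this section we prove Theorem~\ref{frob}. We begin with two lemmas on differential forms.

Let $K$ be a finitely generated field of transcendence degree $d$ over $\F_p$, and put $\omega_K=\Omega^d_{K/\F_p}$. Recall that $t=(t_1,\dots,t_d)$ is a \emph{$p$-basis} if the monomials $t^I$ with $I\in\{0,\dots,p-1\}^d$ form a basis of $K$ over $K^p$. Equivalently, $t$ is a separating transcendence basis. Then $\omega_K=K\eta_t$, where $\eta_t=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}$. The \emph{Cartier operator} is an additive map $C:\omega_K\to\omega_K$ which satisfies
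\begin{equation}\label{cartier}
C(f^pt^I\eta_t)=\begin{cases} f\,t^{I/p}\eta_t&\text{if } I\in p\Z^d,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
for every $p$-basis $t$, all $f\in K$ and all $I\in\Z^d$ (\cite[Theorem~7.2]{Ka}, \cite[\S1.3]{BrK}). If $\alpha:K\to L$ is a finite separable extension, then a $p$-basis of $K$ is one of $L$. So the pullback $\alpha^*:\omega_K\to\omega_L$ commutes with $C$.

The next lemma provides the usual trace map of duality theory. We include its construction.

\begin{lem}\label{trace}
For every finite extension $\beta:K\to L$ there is a $K$-linear surjection $\beta_*:\omega_L\to\omega_K$ which commutes with $C$.
\end{lem}

\begin{proof}
Such maps can be composed, so we may assume that $L/K$ is separable, or purely inseparable of degree $p$. In the first case choose a $p$-basis $t$ of $K$ and put $\beta_*(f\eta_t)=\Tr_{L/K}(f)\eta_t$. This commutes with $C$ by \eqref{cartier}, since $\Tr_{L/K}(f^pt^I)=\Tr_{L/K}(f)^pt^I$.

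In the second case $L=K(\xi)$, and $t_1=\xi^p\notin K^p$ extends to a $p$-basis $t$ of $K$. Then $t'=(\xi,t_2,\dots,t_d)$ is a $p$-basis of $L$. For $f_i\in K$ put
\[
\beta_*\Big(\sum_{i=0}^{p-1}f_i\xi^i\,\eta_{t'}\Big)=f_0\,\eta_t .
\]
The group $\omega_L$ is generated by the forms $f^p\xi^{i_1}t_2^{i_2}\cdots t_d^{i_d}\eta_{t'}$ with $f\in K$, $0\le i_1<p^2$ and $0\le i_2,\dots,i_d<p$. Both $C\beta_*$ and $\beta_*C$ send such a form to $f\eta_t$ if $i_1=\dots=i_d=0$, and to $0$ otherwise.
\end{proof}

From now on our fields contain $\F_q$, where $q=p^\nu$, and we put $\kappa=C^\nu$. Then $\kappa(f^qw)=f\kappa(w)$. In particular $\kappa$ is $\F_q$-linear.

\begin{lem}\label{interp}
Let $\alpha:K\to L$ be a finite separable extension, and assume that $\F_q$ is algebraically closed in $K$. Let $w_1,\dots,w_\rho\in\omega_K$ be linearly independent over $\F_q$, and let $\theta\in\omega_L$. Then there are $j\ge0$ and $g_0\in L$ such that
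\[
\kappa^j(g_0\,\alpha^*w_1)=\theta,\qquad \kappa^j(g_0\,\alpha^*w_i)=0\quad\text{for }i>1 .
\]
\end{lem}

\begin{proof}
Regard $K$ as a subfield of $L$, choose a $p$-basis $t$ of $K$, and write $w_i=f_i\eta_t$. The field $\bigcap_jK^{q^j}$ is perfect and finitely generated, hence finite, hence equal to $\F_q$.

The rank of the family $(f_i)$ over $K^{q^j}$ is nondecreasing in $j$, so it is constant from some $j_0$ on. A maximal independent subfamily for $j_0$ is then one for all $j\ge j_0$. The coefficients expressing any other $f_i$ in terms of it are unique, so they lie in $\bigcap_jK^{q^j}=\F_q$. By hypothesis there is no such relation. So the $f_i$ are independent over $K^{q^j}$ for $j=j_0$. They remain independent over $L^{q^j}$, because the $t^I$ with $I\in\{0,\dots,q^j-1\}^d$ form a basis both of $K$ over $K^{q^j}$ and of $L$ over $L^{q^j}$.

Define $\lambda:L\to L^{q^j}$ by $\kappa^j(f\eta_t)=\lambda(f)^{1/q^j}\eta_t$. This map is $L^{q^j}$-linear and $\lambda(1)=1$. Thus $(g,f)\mapsto\lambda(gf)$ is a nondegenerate bilinear form on the finite-dimensional $L^{q^j}$-vector space $L$. So we can choose $g_0$ with arbitrarily prescribed values $\lambda(g_0f_i)$.
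\end{proof}

We now turn to the situation of Theorem~\ref{frob}. Let $K$ and $L$ be the fraction fields of $A$ and $B$, and let $d=\dim A$.

\begin{lem}\label{wlog}
It suffices to prove Theorem~\ref{frob} under the following assumptions:
\begin{itemize}
\item[i)] $L$ is finite over $\alpha(K)$ and over $\beta(K)$;
\item[ii)] $L$ is separable over $\alpha(K)$;
\item[iii)] $K$ has a $p$-basis $t$ with $t_i^{\pm1}\in A$ for all $i$, and $\kappa(A\eta_t)\subset A\eta_t$.
\end{itemize}
\end{lem}

\begin{proof}
We may invert a nonzero element of $B$, or replace $B$ by a quotient domain into which $\alpha$ and $\beta$ remain injective. We may also replace $A$ and $B$ by $A[1/u]$ and $B[1/\alpha(u)\beta(u)]$, for $0\ne u\in A$.

i) Suppose that $\dim B=d+e$ with $e>0$. After localizing $B$, the nonempty fibres of both maps $\Spec B\to\Spec A$ have pure dimension $e$. Fix a closed point $v\in\Spec B$. By prime avoidance there is an $f\in B$ which vanishes at $v$, but on no irreducible component through $v$ of either fibre. Let $Z$ be an irreducible component of $\{f=0\}$ through $v$. It has dimension $d+e-1$, and the fibres of both maps $Z\to\Spec A$ have dimension at most $e-1$ at $v$. So both maps are dominant. Replace $\Spec B$ by $Z$, and repeat until $e=0$.

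ii) Choose $j$ such that all elements of $L^{q^j}$ are separable over $\alpha(K)$. Put $B'=\alpha(A)[B^{q^j}]\subset B$ and $\beta'(x)=\beta(x)^{q^j}$. Since $B$ is integral over $B'$, every homomorphism $B'\to\bar\F_p$ extends to $B$. So a solution for $(B',\alpha,\beta')$ and $n$ gives one for $(B,\alpha,\beta)$ and $n+j$.

iii) Choose a $p$-basis $t$ and localize $A$ so that $t_i^{\pm1}\in A$. Let $f_1,\dots,f_l$ generate $A$ as a module over its subring $A^q$ of $q$-th powers. Choose $0\ne u\in A$ with $\kappa(f_i\eta_t)\in A[1/u]\eta_t$ for all $i$. The $f_i$ also generate $A[1/u]$ over $A[1/u]^q$, so $A[1/u]\eta_t$ is stable under $\kappa$.
\end{proof}

We make these assumptions, and write $\eta=\eta_t$. For $g\in L$ define an $\F_q$-linear operator
\[
U_g:\omega_K\to\omega_K,\qquad U_g(w)=\beta_*(g\,\alpha^*w).
\]
It is additive in $g$. Denote multiplication by $x\in A$ on $\omega_K$ again by $x$. Since $\alpha^*$ and $\beta_*$ commute with $\kappa$, we have
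\begin{equation}\label{rules}
U_{g\alpha(x)}=U_g\,x,\qquad
\kappa^nU_{g\beta(x)^{q^n}}=x\,\kappa^nU_g,\qquad
\kappa\,U_{g^q}=U_g\,\kappa .
\end{equation}

In order to take traces, we filter by degree. A product of $\F_q$-subspaces means the span of the products of their elements. Choose generators $x_1,\dots,x_N$ of the $\F_q$-algebra $A$, and let $A_m$ be the span of the monomials of degree $\le m$ in them. Define $B_m$ in the same way, from a finite set of generators of $B$ which contains the $\alpha(x_i)$.

Choose $c_0\ge0$ with $\kappa(x^I\eta)\in A_{c_0}\eta$ for all $I\in\{0,\dots,q-1\}^N$. Dividing exponents by $q$ with remainder, we see that $\kappa(A_m\eta)\subset A_{\lfloor m/q\rfloor+c_0}\eta$. Therefore the finite-dimensional spaces $W_m=A_{m+2c_0}\eta$, for $m\ge0$, satisfy
\begin{equation}\label{filt}
\eta\in W_0,\qquad W_m=A_mW_0,\qquad \kappa(W_m)\subset W_{\lfloor m/q\rfloor}.
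\end{equation}

\begin{prop}\label{weight}
There are $g\in L$ and an integer $c\ge1$ such that
\begin{itemize}
\item[i)] for all large $n$, the operator $\kappa^nU_g$ maps $W_0$ into $\F_q\eta$ and fixes $\eta$;
\item[ii)] $U_{hg^m}(W_{m+1})\subset W_{cm}$ for all $m\ge1$ and all $h\in B_m$.
\end{itemize}
\end{prop}

\begin{proof}
View $\omega_L$ as a $K$-vector space through $\beta$. Choose a basis $\theta_1,\dots,\theta_l$ with $\beta_*\theta_1=\eta$ and $\beta_*\theta_i=0$ for $i>1$. Put
\[
\Lambda_m=\sum_i\beta(A_m)\theta_i,\qquad \Lambda=\bigcup_m\Lambda_m,\qquad V=\Lambda_0+\alpha^*W_0 .
\]
Note that $\beta_*\Lambda_m\subset W_m$. Let $w_1=\eta,w_2,\dots,w_\rho$ be a basis of $W_0$, and take $j$ and $g_0$ from Lemma~\ref{interp} with $\theta=\theta_1$.

We obtain $g$ from $g_0$ by clearing denominators. The space $g_0B_3V$ is finite-dimensional over $\F_q$, so the elements $u\in A$ with $\beta(u)g_0B_3V\subset\Lambda$ form a nonzero ideal. A nonzero element of this ideal satisfies a polynomial equation over $\F_q[t_1,\dots,t_d]$ with nonzero constant coefficient. So the ideal contains a nonzero polynomial in the $t_i$. Dividing this polynomial by one of its terms, we find in the ideal a Laurent polynomial $u$ in the $t_i$ with constant term $1$. By \eqref{cartier}, $\kappa^n(u\eta)=\eta$ for all large $n$. Put $g=\beta(u)^{q^j}g_0$.

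For $n\ge j$ we have
\[
\kappa^nU_g(w_i)=\kappa^{n-j}\big(u\,\beta_*\kappa^j(g_0\,\alpha^*w_i)\big).
\]
This is $\kappa^{n-j}(u\eta)$ for $i=1$, and $0$ for $i>1$, which proves i).

By the choice of $u$, there is a $c\ge1$ with $gB_3V\subset\Lambda_c$. As $\Lambda_m=\beta(A_m)\Lambda_0$, it follows that $gB_3\Lambda_m\subset\Lambda_{m+c}$ for all $m$. By induction, $g^mB_{3m}V\subset\Lambda_{cm}$ for all $m\ge1$. Finally, for $h\in B_m$,
\[
h\,\alpha^*W_{m+1}\subset B_{2m+1}\,\alpha^*W_0\subset B_{3m}V .
\]
Multiplying by $g^m$ and applying $\beta_*$ gives ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frob}]
We use two properties of traces on finite-dimensional spaces. First, $\Tr(DD')=\Tr(D'D)$ for linear maps $D,D'$ in opposite directions between two spaces. Second, the trace of an endomorphism can be computed on any subspace which contains its image.

Take $g$ and $c$ from Proposition~\ref{weight}. Let $n$ be so large that i) holds and $q^{n-1}\ge c$. By ii) and \eqref{filt}, for all $m\ge1$ and $h\in B_m$,
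\begin{equation}\label{contract}
\kappa^{n-1}U_{hg^m}(W_{m+1})\subset W_m,\qquad
\kappa^{n}U_{hg^m}(W_{m+1})\subset W_{\lfloor m/q\rfloor}\subset W_{m-1}.
\end{equation}
So for $m\ge1$ we may define
\[
\tau(m)=\Tr\big(\kappa^nU_{g^m}\mid W_m\big)\in\F_q .
\]

\emph{We have $\tau(1)=1$.} Indeed, $\kappa^nU_g$ maps $W_1$ into $W_0$ by \eqref{contract}, and on $W_0$ it is a projector of rank one by i).

\emph{We have $\tau(qm)=\tau(m)$.} Consider the two maps
\[
\kappa:W_{qm}\to W_m,\qquad \kappa^{n-1}U_{g^m}:W_m\to W_m\subset W_{qm}.
\]
Their composite on $W_m$ is $\kappa^nU_{g^m}$. By \eqref{rules}, their composite on $W_{qm}$ is $\kappa^{n-1}U_{g^m}\kappa=\kappa^nU_{g^{qm}}$. So these two operators have the same trace.

It follows that $\tau(m)=1$ whenever $m$ is a power of $q$. Now suppose that there is a relation
\[
1=\sum_{i=1}^Nh_i\big(\alpha(x_i)-\beta(x_i)^{q^n}\big),\qquad h_i\in B .
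\]
Let $m$ be a power of $q$ such that all $h_i$ lie in $B_m$, and put $D_i=\kappa^nU_{h_ig^m}$. Multiplying the relation by $g^m$ and using \eqref{rules}, we obtain
\[
\kappa^nU_{g^m}=\sum_{i=1}^N(D_ix_i-x_iD_i).
\]
Here $x_i$ maps $W_m$ into $W_{m+1}$, and $D_i$ maps $W_{m+1}$ into $W_{m-1}$ by \eqref{contract}. In particular $x_iD_i$ maps $W_{m+1}$ into $W_m$. Hence
\[
\Tr(D_ix_i\mid W_m)=\Tr(x_iD_i\mid W_{m+1})=\Tr(x_iD_i\mid W_m).
\]
Thus $\tau(m)=0$, a contradiction.

So the elements $\alpha(x_i)-\beta(x_i)^{q^n}$ lie in a maximal ideal of $B$. Its residue field is finite, and embedding it in $\bar\F_p$ defines $z$. The ring homomorphisms $x\mapsto z(\alpha(x))$ and $x\mapsto z(\beta(x))^{q^n}$ agree on $\F_q$ and on the $x_i$, hence on $A$.
\end{proof}

\section{Closed paths and the proof of the main theorem}\label{s4}

\begin{prop}\label{cycle}
Let $a,b:\Gamma\to Y$ be morphisms of schemes of finite type over $\F_p$. If $P_m$ is nonempty for all $m$, then there is a closed path.
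\end{prop}

\begin{proof}
We first work with the points of the underlying topological spaces. For $y\in Y$, let $\dim y$ be the dimension of its closure. Let $e\ge0$ be the largest integer such that every $P_m$ has a point all of whose vertices have dimension $\ge e$. By maximality, there is an $\ell$ such that every point of $P_\ell$ has a vertex of dimension $\le e$. Let $\Sigma\subset Y$ be the finite set of all vertices of the generic points of the irreducible components of $P_\ell$.

Suppose that all vertices of $\pi\in P_\ell$ have dimension $\ge e$. Let $\xi$ be the generic point of a component containing $\pi$, and choose $i$ with $\dim v_i(\xi)\le e$. Then $v_i(\pi)$ is a specialization of $v_i(\xi)$ of dimension $\ge e$, so $v_i(\pi)=v_i(\xi)\in\Sigma$.

Consequently, a path whose vertices all have dimension $\ge e$ meets $\Sigma$ among any $\ell+1$ consecutive vertices. If it is long enough, it passes twice through the same point of $\Sigma$. We thus obtain $m\ge1$ and points $\pi\in P_m$ and $y\in Y$ with $v_0(\pi)=v_m(\pi)=y$.

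Give the closures of $y$ and $\pi$ their reduced structures. Let $\F_q$ be the algebraic closure of $\F_p$ in the residue field of $y$. Choose a nonempty affine open $\Spec A\subset\overline{\{y\}}$ with $\F_q\subset A$, and a nonempty affine open $\Spec B\subset\overline{\{\pi\}}$ which both $v_0$ and $v_m$ map into $\Spec A$. The homomorphisms $v_0^*,v_m^*:A\to B$ are injective. Two embeddings of a finite field in a domain differ by a power of Frobenius. So for a suitable $j\ge0$, the maps $\alpha(x)=v_0^*(x)$ and $\beta(x)=v_m^*(x)^{p^j}$ agree on $\F_q$, and Theorem~\ref{frob} applies to them. It gives a point $\gamma\in P_m(\bar\F_p)$ with
\[
v_m(\gamma)=\sigma\big(v_0(\gamma)\big),
\]
where $\sigma\in\mathrm{Gal}(\bar\F_p/\F_p)$ is the inverse of $x\mapsto x^{p^jq^n}$.

The Galois action on $\bar\F_p$-points commutes with $a$ and $b$. So in the sequence of paths $\gamma,\sigma\gamma,\sigma^2\gamma,\dots$, each one starts where the previous one ends. As $\gamma$ is defined over a finite field, $\sigma^i\gamma=\gamma$ for some $i\ge1$. The concatenation of $\gamma,\sigma\gamma,\dots,\sigma^{i-1}\gamma$ is a closed path.
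\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $k$ by the finite extension $H^0(X,\sO_X)$ changes neither the hypothesis nor the conclusion, so we may assume that $X$ is geometrically connected. Let $E=(E_n)$ be a stratified bundle of rank $r>0$.

We first show that all the vector bundles $E_n$ are trivial. This means that the maps $H^0(X,E_n)\otimes_k\sO_X\to E_n$ are isomorphisms, which can be checked over $\bar k$. So assume for the moment that $k=\bar k$, and that some $E_n$ is nontrivial. By Corollary~\ref{reduction} and Proposition~\ref{cycle}, there are a model $X_S\to S$, a point $s\in S(\bar\F_p)$, and a nontrivial bundle $G$ on $X_s$ with an isomorphism $(F^m)^*G\simeq G$, for some $m\ge1$.

As in \cite[Satz~1.4]{LS}, consider the scheme of those frames of $G$ which are fixed by this isomorphism. Over an open set on which $G$ is trivial, the isomorphism is an invertible matrix $M$, and the fixed frames are the invertible matrices $H$ with $MH^{(p^m)}=H$. Here $H^{(p^m)}$ is obtained by raising the entries to the power $p^m$. This scheme is therefore locally a pullback of the Lang isogeny $H\mapsto H(H^{(p^m)})^{-1}$ of $GL_r$, which is a finite \'etale $GL_r(\F_{p^m})$-torsor. So it is itself such a torsor over $X_s$.

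Since $X_S\to S$ is smooth and proper with geometrically connected fibres, and $X$ is a geometric generic fibre, the specialization homomorphism $\pi_1^{\et}(X)\to\pi_1^{\et}(X_s)$ is surjective \cite[Expos\'e~X, Corollaire~2.4]{SGA1}. Hence $\pi_1^{\et}(X_s)$ is trivial and the torsor has a section. This section trivializes $G$, a contradiction.

We return to the original perfect field $k$. We now know that all $E_n$ are trivial. The Frobenius-semilinear map $H^0(X,E_{n+1})\to H^0(X,E_n)$ induced by $F^*E_{n+1}\simeq E_n$ thus sends a basis to a basis. It is bijective because $k$ is perfect. So a basis of $H^0(X,E_0)$ lifts to compatible bases of all the $H^0(X,E_n)$, and these trivialize $E$ as a stratified bundle.
\end{proof}

\section{Some remarks}\label{s5}

\subsection{}
The argument works one rank at a time. For $X$ geometrically connected, it shows that all stratified bundles of rank $r$ are trivial as soon as every continuous homomorphism $\pi_1^{\et}(X\otimes_k\bar k,\bar x)\to GL_r(\F_{p^m})$ is trivial, for every $m$. Indeed, this condition passes to the quotient $\pi_1^{\et}(X_s)$, and it suffices to split the torsor of fixed frames.

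\subsection{}
Applying Theorem~\ref{frob} to the rings $B[1/f]$ shows that the solutions $z$, for varying $n$, are dense in $\Spec B$. The theorems of \cite{H,SV} say much more: they estimate the number of solutions, uniformly in families. Our traces lie in $\F_q$ and we obtain no such estimate. None is needed for Theorem~\ref{main}.

\subsection{}
Theorem~\ref{frob} and Proposition~\ref{cycle} involve no properness assumption. The projectivity of $X$ is used to construct the correspondence in Section~\ref{s2}, to specialize the fundamental group, and to pass from the triviality of the $E_n$ to that of $E$. We make no claim about open varieties.

\end{document}
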